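\documentclass[aps,prl,onecolumn]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle #1|}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\cP}{\mathcal{P}}

\begin{document}

\title{Optimal Efficiency of Multi-Particle Entanglement Purification}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the highest efficiency with which GHZ states of $N$ particles can
be purified at high fidelity. For Werner-type states of fidelity $1-p$ the
optimal yield is $1-c_N\,p\log_2(1/p)+O(p)$, with
$c_N=(2^N+N-3)/[(N-1)(2^N-1)]$. We obtain the corresponding formula for every
weak noise on up to four particles, and for any number of particles when the
noise is permutation symmetric or comes from independent channels. The main step
is an upper bound, valid for all states and also for conference key, in which the
costs of phase errors and of bit flips add. It is met by direct purification with
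parity checks modulo a prime, which can outperform binary hashing. For a family
of bit-flip states we find the yield exactly at finite noise.
\end{abstract}

\maketitle

Entanglement shared among many parties is the resource behind quantum secret
sharing \cite{Hillery} and conference key agreement \cite{Epping}. Its standard
unit for $N$ qubits is the GHZ state $\ket{\phi^+}$, where
\begin{equation}
\ket{\phi^\pm}=\frac{1}{\sqrt2}\left(\ket{00\cdots0}\pm\ket{11\cdots1}\right).
\end{equation}
Particles sent through real channels arrive in a mixed state $\rho$, and the
parties must purify their ensemble by local operations and classical
communication (LOCC) \cite{Bennett}. The efficiency of this task is the yield
$D(\rho)$. It is the largest number of copies of $\ket{\phi^+}$ obtainable per
copy of $\rho$, when the fidelity of the whole output must tend to one as the
ensemble grows.

Murao {\it et al.} \cite{Murao} introduced recurrence protocols which act on all
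$N$ particles directly, and found them more efficient than purifying pairs and
joining them afterwards. Their main example was the Werner-type state
\begin{equation}
\rho_W=x\,\phi^+ +\frac{1-x}{2^N}\openone ,
\label{eq:werner}
\end{equation}
where $\phi^\pm$ denote the projectors on $\ket{\phi^\pm}$. This state is now
known to be purifiable exactly when $x>1/(1+2^{N-1})$ \cite{Dur}. Higher yields
were obtained by multi-party hashing \cite{Maneva}, which was refined by Chen and
Lo \cite{Chen} and by Hostens, Dehaene and De Moor \cite{Hostens}. Other
protocols use degenerate codes \cite{Ho} or coherent key agreement \cite{Salek}.

For two particles we know that hashing is nearly optimal at high fidelity. At
fidelity $1-p$, both its yield and the relative entropy bound \cite{Vedral} equal
$1-p\log(1/p)+O(p)$ for Bell-diagonal states (logarithms are to base two). For
three or more particles the situation is different. The bounds obtained by
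dividing the parties into two groups \cite{Vedral,Murray}, or from their total
correlation \cite{Yang}, disagree with hashing already in the coefficient of
$p\log(1/p)$. Very recently, quantum versions of the partition bound for
classical key agreement \cite{Csiszar,Tyagi} have settled the yield of networks
of independent pure links \cite{Sun,Shekhar,Ishihara}. To our knowledge, however,
the leading coefficient has remained unknown for the state (\ref{eq:werner}) for
every $N\ge3$.

In this letter, we determine this coefficient, for Werner-type states and for
much more general noise. We first give a direct protocol, and then prove that no
protocol can do better. The difficulty is that phase errors and bit flips are
limited by different kinds of bound, and taking the stronger of two bounds does
not account for both. Our central tool is a single bound in which the two costs
add.

We label the GHZ basis as $\ket{b,s}=(\ket{b}+(-1)^s\ket{\bar b})/\sqrt2$. Here
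$s\in\{0,1\}$, the {\it flip pattern} $b$ is an $N$-bit string with $b_N=0$, and
$\bar b$ is its complement. For a state $\rho$, not necessarily diagonal in this
basis, let $P(b,s)=\bra{b,s}\rho\ket{b,s}$. We write $p_-=P(0,1)$ for the weight
of $\ket{\phi^-}$, and $w_b=P(b,0)+P(b,1)$ for the weight of a pattern $b\neq0$.
The total weight of the nonzero patterns in a set $V$ is $w(V)$, and that of all
nonzero patterns is $w$. The infidelity is therefore $p=p_-+w$.

We regard patterns as vectors with $N-1$ components. For a partition $\cP$ of the
parties into $q\ge2$ groups, let $V_\cP$ be the $(q-1)$-dimensional space of
vectors which are constant on each group and vanish on the group of party $N$.
Define
\begin{equation}
\kappa=\max_{\cP}\frac{w(V_\cP)}{q-1},\qquad
\kappa'=\max_{V}\frac{w(V)}{\dim V},
\end{equation}
where $V$ runs over all nonzero subspaces of $\mathbb{R}^{N-1}$. Clearly
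$\kappa\le\kappa'$. Our main result is that every state with
$\|\rho-\phi^+\|\le\epsilon\le1/4$ in operator norm obeys
\begin{equation}
(p_-+\kappa)\log\frac1\epsilon-O(\epsilon)\;\le\;1-D(\rho)\;\le\;
(p_-+\kappa')\log\frac1\epsilon+O(\epsilon),
\label{eq:main}
\end{equation}
where the constants in $O(\cdot)$ depend only on $N$. The two sides agree up to
$O(\epsilon)$ for every state when $N\le4$. They agree for every $N$ if the
weights $w_b$ are permutation symmetric, or if the noise comes from independent
channels. In all these cases
\begin{equation}
D(\rho)=1-(p_-+\kappa)\log\frac1\epsilon+O(\epsilon).
\label{eq:opt}
\end{equation}
The same statements hold for the distillable conference key. If separable
operations are allowed in place of LOCC, Eq.~(\ref{eq:opt}) holds for all noise.

We begin with the protocol, which proves the right-hand inequality in
(\ref{eq:main}). It is a form of breeding \cite{Bennett}, in which purified
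ancillas are invested to locate the errors. Modular addition onto ancillas of
higher dimension was used to find errors in qubits in Ref.~\cite{Riera}, and our
counting argument follows that of Ref.~\cite{Hostens}.

The parties first apply a random stabiliser of $\ket{\phi^+}$ to each of their
$n$ copies. This makes $\rho$ diagonal and preserves $P(b,s)$. Fix a prime $r$,
and let $x_j\in\{0,1\}^n$ be the computational basis label of the particles of
party $j$. On each copy, the differences $x_j-x_N$ form a vector
$v\in\mathbb{F}_r^{N-1}$ equal to $b$ or $-b$. The vectors of different copies
are independent and identically distributed. The parties choose a uniformly
random $m\times n$ matrix $G$ over $\mathbb{F}_r$, and take $m$ ancillas in the
state $\sum_{a=0}^{r-1}\ket{a\cdots a}/\sqrt r$. Party $j$ adds $Gx_j$ to its
shares of the ancillas, measures these shares, and announces the result. Since
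the common value of the ancillas is uniform, this is a projective measurement of
the checks $G(x_j-x_N)$ and of nothing else. The ancillas can be made from
$m\log r+o(n)$ copies of $\ket{\phi^+}$ with probability tending to one: each
party measures the integer part of its label divided by $r^m$.

Let $H$ denote Shannon entropy, and fix a small $\delta>0$. Call a sequence of
$n$ vectors typical if, for every subspace $V\subseteq\mathbb{F}_r^{N-1}$, its
probability conditioned on its value modulo $V$ is at least
$2^{-n[H(v|v\bmod V)+\delta]}$. The true sequence is typical with probability
tending to one. Each class modulo $V$ contains at most
$2^{n[H(v|v\bmod V)+\delta]}$ typical sequences. A wrong sequence, whose
differences from the true one span $V$, passes all the checks with probability
$r^{-m\dim V}$. By the union bound, the checks identify the true sequence with
probability tending to one at any cost per copy $(m/n)\log r$ above
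\begin{equation}
C_r=\max_{V\ne0}\frac{H(v|v\bmod V)}{\dim V}.
\label{eq:cost}
\end{equation}
Up to a vanishing trace distance, the state is then the one left by measuring $v$
on every copy, because that further measurement has an almost certain outcome.

The parties discard the copies with $v\ne0$. The others are mixtures of $\phi^+$
and $\phi^-$, and are purified by the hashing protocol of Ref.~\cite{Maneva},
whose yield on a diagonal state is $1-\max_jH(b_j)-H(s)$. With $h$ the binary
entropy, the net yield is
\begin{equation}
(1-w)\left[1-h\!\left(\frac{p_-}{1-w}\right)\right]-C_r .
\label{eq:yield}
\end{equation}
For small $\epsilon$, the same hashing protocol supplies the first ancillas from
$O(n)$ copies. Each block of $n$ copies then repays the ancillas it uses. Taking
$n$ large, and then the number of blocks large, makes the initial investment
negligible.

To evaluate $C_r$, note that $v\bmod V$, together with the answer to the question
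whether $v\in V\setminus\{0\}$, tells us whether $v=0$. A nonzero $v$ takes fewer
than $2^N$ values. Using $h(y)\le y\log(1/\epsilon)-\log(1-\epsilon)$ and
$w\le\epsilon$, we find
\begin{equation}
H(v|v\bmod V)\le h(w(V))+Nw\le w(V)\log\frac1\epsilon+O(\epsilon).
\label{eq:entropy}
\end{equation}
Now choose $r>(N-1)!$. No nonzero minor of a matrix of patterns is then divisible
by $r$, so any set of patterns has the same rank over $\mathbb{F}_r$ as over
$\mathbb{R}$. Hence $w(V)\le\kappa'\dim V$, and Eq.~(\ref{eq:yield}) gives the
right-hand side of (\ref{eq:main}).

The choice of modulus can matter. Suppose that, with probability $p$, a random
pair out of four particles is flipped. The three patterns $110$, $101$ and $011$
are independent over the reals, but span only two dimensions modulo two. Each
state sacrificed in binary hashing thus gives at most two bits of information,
and the scheme of Ref.~\cite{Hostens} loses $\frac12p\log(1/p)$ to leading order.
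Our protocol loses $\frac13p\log(1/p)$.

We next verify that $\kappa=\kappa'$ for $N\le4$ and for symmetric weights;
independent channels are treated later. A line contains at most one nonzero
pattern, and that pattern defines a partition into two groups. A plane with at
most two nonzero patterns cannot do better than the best line. If a plane
contains three, comparison of their coordinates shows that one is the sum of the
other two, which have disjoint supports. The plane is then $V_\cP$ for a
partition into three groups. For $N\le4$ the only other subspace is the whole
space, which belongs to the finest partition.

For symmetric weights, identify $\mathbb{R}^{N-1}$ with the subspace of
$\mathbb{R}^N$ orthogonal to $(1,\dots,1)$ by projection, and let $\Pi_b$ project
on the line through the pattern $b$. Permutations act irreducibly on this
subspace, so $\sum_bw_b\Pi_b=w\openone/(N-1)$ by Schur's lemma. Taking the trace
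against the projector on $V$ gives $w(V)\le w\dim V/(N-1)$. Thus
$\kappa=\kappa'=w/(N-1)$.

We now turn to the limit which no protocol can pass. Fix a partition $\cP$ into
$q\ge3$ groups, allow arbitrary operations within each group, and put
$\theta=1/(q-1)$. The states $\ket{b,s}$ with $b\in V_\cP$ are the GHZ basis of
$q$ effective qubits, one for each group. Let $Y$ be a density matrix and $\tau$
a positive operator on these qubits, both diagonal in this basis. We require the
eigenvalues of $\tau$ to satisfy
\begin{equation}
\tau_{b0}+\tau_{b1}\le1\ \ \text{for all }b,\qquad
\sum_b\max(\tau_{b0},\tau_{b1})\le2^{q-2}.
\label{eq:tau}
\end{equation}
Let $\sigma$ be any state of the $N$ particles which is separable between the
groups, and let $0\le c\le1$. Then {\it every} state $\rho$ obeys
\begin{equation}
D(\rho)\le S(\rho\|\omega),\qquad
\omega=(1-c)\,\sigma+\frac c2\,Y^{1-\theta}\tau^{\theta},
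\label{eq:bound}
\end{equation}
where $S(\rho\|\omega)=\tr\rho(\log\rho-\log\omega)$. The case $c=0$, which also
holds for $q=2$, is the relative entropy bound \cite{Vedral}. The second term of
$\omega$ is in general entangled. We prove (\ref{eq:bound}) in three steps, for
all trace-preserving operations with product Kraus operators
$K_t=\bigotimes_{j=1}^qK_{tj}$. These separable operations include LOCC.

The first step bounds the fidelity in terms of overlaps with product states. Let
the target be $\sum_{k=1}^M\ket{k\cdots k}/\sqrt M$, and let $F(X)$ be its
overlap with the output when the input is a positive operator $X$. Let $g(X)$ be
the largest expectation of $X$ in a normalised product state of the groups. For
any commuting positive operators $Y$ and $\tau$ on a product space of total
dimension $d$, we claim that
\begin{equation}
M\,F(Y^{1-\theta}\tau^\theta)\le(\tr Y)^{1-\theta}\,[d\,g(\tau)]^{\theta}.
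\label{eq:oneshot}
\end{equation}
The case $Y=\tau$ is closely related to the product-overlap estimates used by
Shekhar and Elkouss \cite{Shekhar}. Here it will be important that $Y$ and $\tau$
may differ.

Let $\Pi_{kj}$ project the output of group $j$ on the label $k$, and put
$E_{tkj}=K_{tj}^\dagger\Pi_{kj}K_{tj}$ and $E_{tk}=\bigotimes_jE_{tkj}$. Each
off-diagonal element of a positive matrix is bounded by the geometric mean of the
two diagonal ones, so
\begin{equation}
M\,F(X)\le\sum_t\Big(\sum_k\sqrt{\tr E_{tk}X}\Big)^2 .
\label{eq:cs}
\end{equation}
Put $X=Y^{1-\theta}\tau^\theta$, $y_{tk}=\tr E_{tk}Y$ and
$u_{tk}=\tr E_{tk}\tau$. H\"older's inequality in the common eigenbasis gives
$\tr E_{tk}X\le y_{tk}^{1-\theta}u_{tk}^\theta$. Applying it to the sum over $k$,
with weights $(1-\theta)/2$ and $(1+\theta)/2$, and using $1+\theta=q\theta$, we
get
\begin{equation}
\Big(\sum_k\sqrt{\tr E_{tk}X}\Big)^2\le
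\Big(\sum_ky_{tk}\Big)^{1-\theta}\Big(\sum_ku_{tk}^{1/q}\Big)^{q\theta}.
\end{equation}
The first sum on the right is at most $\tr K_tYK_t^\dagger$. For the second, we
have $u_{tk}\le g(\tau)\prod_j\tr E_{tkj}$ because $E_{tk}$ is a positive product
operator. H\"older's inequality with $q$ factors then gives
\begin{equation}
\Big(\sum_ku_{tk}^{1/q}\Big)^{q}\le g(\tau)\prod_j\sum_k\tr E_{tkj}
\le g(\tau)\tr K_t^\dagger K_t .
\end{equation}
A last application to the sum over $t$, with $\sum_tK_t^\dagger K_t=\openone$,
proves (\ref{eq:oneshot}).

The second step shows that the conditions (\ref{eq:tau}) imply
\begin{equation}
g(\tau^{\otimes m})\le2^{-m}\quad\text{for all }m .
\label{eq:overlap}
\end{equation}
We use the kind of induction which proves additivity of the geometric measure for
states with non-negative entries \cite{Zhu}. Put $A_b=\tau_{b0}+\tau_{b1}$ and
$B_b=|\tau_{b0}-\tau_{b1}|$. There are $2^{q-1}$ patterns, so (\ref{eq:tau}) says
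that $A_b\le1$ and $\sum_b(1-A_b-B_b)\ge0$. In the computational basis, $\tau$
has diagonal entries $A_b/2$ at $b$ and $\bar b$, and entries of modulus $B_b/2$
between them.

Expand a normalised product vector in the computational basis of the first copy,
as $\ket\xi=\sum_z\ket z\ket{\xi_z}$. Each $\ket{\xi_z}$ is a product vector, and
$\pi(z)=\langle\xi_z|\xi_z\rangle$ is a product probability distribution.
Therefore $\Gamma=\sqrt{\pi(b)\pi(\bar b)}$ does not depend on $b$. For a
positive operator $T$ on the other copies, the Cauchy--Schwarz inequality gives
$|\bra{\xi_z}T\ket{\xi_{z'}}|\le g(T)\sqrt{\pi(z)\pi(z')}$. Using
$\pi(b)+\pi(\bar b)\ge2\Gamma$, we obtain
\begin{align}
\bra\xi\tau\otimes T\ket\xi
&\le g(T)\sum_b\left[A_b\frac{\pi(b)+\pi(\bar b)}2+B_b\Gamma\right]\nonumber\\
&\le g(T)\left[\frac12-\Gamma\sum_b(1-A_b-B_b)\right]\le\frac{g(T)}2 ,
\end{align}
and (\ref{eq:overlap}) follows by induction.

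The third step combines the two terms of $\omega$. In the binomial expansion of
$\omega^{\otimes n}$, each term has $Y^{1-\theta}\tau^\theta$ on some $m$ copies
and $\sigma$ on the rest. Preparing the copies of $\sigma$ and then running the
protocol is a separable operation on the $m$ copies. We may therefore apply
(\ref{eq:oneshot}) to $Y^{\otimes m}$ and $\tau^{\otimes m}$, with $d=2^{qm}$. By
(\ref{eq:overlap}), its right-hand side is at most $2^{(q-1)\theta m}=2^m$. Hence
\begin{equation}
M\,F(\omega^{\otimes n})\le\sum_{m=0}^n\binom nm(1-c)^{n-m}
\left(\frac c2\right)^m2^m=1 .
\label{eq:useless}
\end{equation}
The protocol followed by projection on the target is a test $0\le T_n\le\openone$
on the input, with $F(X)=\tr T_nX$. The strong converse of the quantum Stein
lemma \cite{Ogawa} states that if $\tr T_n\omega^{\otimes n}\le2^{-nR}$ with
$R>S(\rho\|\omega)$, then $\tr T_n\rho^{\otimes n}\to0$. (Rescaling shows that
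$\omega$ need not be normalised.) So the fidelity tends to zero at any yield above
$S(\rho\|\omega)$, which proves (\ref{eq:bound}).

The same proof covers conference key. Distilling a key of $M$ values is
equivalent to distilling a private state by LOCC \cite{Augusiak}. Such a state
passes with certainty the projective test
$M^{-1}\sum_{k,l}\ket{k\cdots k}\bra{l\cdots l}\otimes U_kU_l^\dagger$, where the
$U_k$ are unitaries on additional shield systems \cite{Das}. The blocks of a
positive matrix $Z$ satisfy $\|Z_{kl}\|_1^2\le\tr Z_{kk}\tr Z_{ll}$, so the
passing probability again obeys (\ref{eq:cs}), with $\Pi_{kj}$ acting trivially
on the shields. We used nothing else about the target. Conversely, each GHZ state
gives one bit of key.

We now choose $\omega$ so as to obtain the left-hand inequality in
(\ref{eq:main}). For $q\ge3$, take
\begin{equation}
\tau_{00}=1,\qquad\tau_{01}=0,\qquad
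\tau_{bs}=\frac{2^{q-2}-1}{2^{q-1}-1}\quad(b\ne0),
\label{eq:tauchoice}
\end{equation}
which satisfies (\ref{eq:tau}) and has $\tau_{bs}\ge1/3$ for $b\neq0$. Let $Y$
have weight $1-\epsilon$ on $\phi^+$, and spread the remaining weight equally
over the $2^q-2$ flipped states. Finally, take
\begin{equation}
c=\frac{1-\epsilon}2,\qquad
(1-c)\,\sigma=\frac{1-\epsilon}4(\phi^++\phi^-)+\frac{\epsilon}{2^N}\openone .
\end{equation}
This $\sigma$ is diagonal in the computational basis, and so is separable. The
operator $\omega$ is diagonal in the GHZ basis. Its eigenvalue is at least
$(1-\epsilon)^2/2$ on $\phi^+$. Up to positive factors depending only on $N$, it
is at least $1$ on $\phi^-$, at least $\epsilon^{1-\theta}$ on the flipped states
with $b\in V_\cP$, and at least $\epsilon$ on all others.

For $q=2$ the same estimates hold, with $\theta=1$, for $c=0$ and
$\sigma=(1-\epsilon)\sigma_W+\epsilon\openone/2^N$. Here $\sigma_W$ is the
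separable Werner state of the two effective qubits, with weights
$(\frac12,\frac16,\frac16,\frac16)$. In both cases
\begin{equation}
-\tr\rho\log\omega\le1+[w-\theta\,w(V_\cP)]\log\frac1\epsilon+O(\epsilon).
\label{eq:cross}
\end{equation}

It remains to bound the entropy $S(\rho)$. Split the space into $\ket{\phi^+}$
and its orthogonal complement. Then $\rho$ has diagonal blocks $1-p$ and $B$ and
an off-diagonal column $u$, with $\|B\|,\|u\|\le\epsilon$. Its largest eigenvalue
$\lambda\ge1-\epsilon$ satisfies
$\lambda=1-p+u^\dagger(\lambda-B)^{-1}u\le1-p+2\epsilon^2$. The other eigenvalues
are at most $\epsilon$, and sum to at least $p-2\epsilon^2$. Therefore
\begin{equation}
S(\rho)\ge(p_-+w)\log\frac1\epsilon-O(\epsilon).
\end{equation}
Subtracting this from (\ref{eq:cross}) gives
$D(\rho)\le1-[p_-+\theta\,w(V_\cP)]\log(1/\epsilon)+O(\epsilon)$. Maximising the
loss over $\cP$ completes the proof of (\ref{eq:main}). In particular, no
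protocol can exploit the off-diagonal elements of $\rho$ at this order.

Separable operations attain this bound for all noise. To see this, we replace the
linear checks by a uniformly random function $\eta:\{0,1\}^n\to\mathbb{Z}_L$, and
use a single GHZ ancilla of dimension $L$. Let $\mathbf b$ be a sequence of $n$
patterns which is typical in the sense defined above for $r=2$, and let
$\mathbf b_j$ be its $n$ bits at party $j$. For each $\eta$, $\mathbf b$ and
$y\in\mathbb{Z}_L$, take the product Kraus operator
\begin{equation}
\sqrt{\frac{\Pr(\eta)}{1+\delta}}\;\bigotimes_{j=1}^N\sum_{x_j}
\ket{x_j}\bra{x_j}\otimes\bra{y+\eta(x_j\oplus\mathbf b_j)} ,
\end{equation}
where the last factor acts on the ancilla. The sum of $K^\dagger K$ over these
operators is diagonal. Its entry at data labels $x_j$ and ancilla labels $a_j$ is
$(1+\delta)^{-1}$ times the sum over $\mathbf b$ of the probability that
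$a_j-\eta(x_j\oplus\mathbf b_j)$ is independent of $j$.

Group the parties according to the value of $x_j\oplus\mathbf b_j$. If there are
$q$ groups, this probability is at most $L^{1-q}$. At most one $\mathbf b$ gives
$q=1$, and all $\mathbf b$ which give the same partition $\cP$ lie in one class
modulo $V_\cP$. So, for small $\delta$ and large $n$, every entry is at most one
whenever
\begin{equation}
\frac{\log L}n>\max_\cP\frac{H(b|b\bmod V_\cP)}{q-1}
\end{equation}
by a fixed margin. The diagonal remainder can be supplied by further product
Kraus operators. On a product of GHZ basis states with typical $\mathbf b$, the
operation reports $\mathbf b$ and leaves the data intact with probability at
least $1/(1+\delta)$. By (\ref{eq:entropy}), it therefore replaces $C_r$ in
Eq.~(\ref{eq:yield}) by at most $\kappa\log(1/\epsilon)+O(\epsilon)$, as claimed.

For the Werner-type state we can take $\epsilon=p$. The weights are symmetric,
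with $p_-=p/(2^N-1)$, so Eq.~(\ref{eq:opt}) becomes
\begin{equation}
D(\rho_W)=1-\frac{2^N+N-3}{(N-1)(2^N-1)}\;p\log\frac1p+O(p).
\label{eq:wernerresult}
\end{equation}
Table~\ref{tab:werner} compares this with earlier results. For these states the
binary hashing of Ref.~\cite{Hostens} already reaches the value
(\ref{eq:wernerresult}). What is new is that no protocol, however many rounds of
communication it uses, can gain more than $O(p)$ over it. By contrast, the
two-particle route of Ref.~\cite{Murao} spends $N-1$ pairs on each output, and
its yield never exceeds $1/(N-1)$.

\begin{table}[h]
\begin{center}
\begin{tabular}{|c|c|c|c|c|}\hline
$N$ & A & B & C & Ref.~\cite{Maneva}\\ \hline
2 & $1$    & $1/2$ & $1$      & $4/3$\\
3 & $3/7$  & $1/3$ & $4/7$    & $8/7$\\
4 & $1/5$  & $1/4$ & $17/45$  & $16/15$\\
5 & $3/31$ & $1/5$ & $17/62$  & $32/31$\\
6 & $1/21$ & $1/6$ & $67/315$ & $64/63$\\ \hline
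\end{tabular}
\caption{Coefficient of $p\log(1/p)$ in the loss of yield for Werner-type states.
A: lower bound $3/(2^N-1)$, from dividing the parties into two groups. B: lower
bound $1/N$, from the total correlation bound $D\le1-S(\rho)/N$ \cite{Yang}.
C: the optimum, Eq.~(\ref{eq:wernerresult}). The last column gives the loss of
the original multi-party hashing protocol.}
\label{tab:werner}
\end{center}
\end{table}

The bound (\ref{eq:bound}) is not restricted to weak noise, and it gives the
exact yield of a family of mixed states. Let $N\ge3$, and let $\rho$ be diagonal
in the GHZ basis. Suppose that at most $2^{N-2}$ patterns occur, counting $b=0$,
and that each occurs with only one value of $s$. Take the finest partition, $c=1$
and $Y=\rho$, and let $\tau$ be the projector on the support of $\rho$. This
gives $D(\rho)\le1-S(\rho)/(N-1)$.

In the other direction, binary hashing \cite{Hostens} has yield $1-C_2$ on such
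states and needs no ancillas. The parties apply the same random invertible linear
map to their $n$ bits with CNOT gates, and measure $m$ copies. A wrong sequence
passes these checks with probability at most $2^{-m\dim V}$, so the argument
leading to (\ref{eq:cost}) applies. Once all the patterns are known, so are the
values of $s$. Consequently
\begin{equation}
D(\rho)=1-\frac{S(\rho)}{N-1}
\label{eq:exact}
\end{equation}
whenever the maximum in $C_2$ is attained by the whole space.

This condition is easy to check for symmetric weights. The function
$H(b|b\bmod V)-C_2\dim V$ has maximum zero, and is supermodular in $V$ by the
submodularity of entropy. A sum of maximising subspaces is therefore maximising,
and there is a nonzero maximiser which is invariant under permutations. Adding to
one of its patterns the image of that pattern under a suitable transposition
gives a flip of just two particles. It thus contains all flips of an even number
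of particles. For odd $N$ these are all the patterns, up to complement, and
(\ref{eq:exact}) holds. For even $N$ they form a subspace of dimension $N-2$, and
(\ref{eq:exact}) holds provided the parity of $b$ has entropy at least
$S(\rho)/(N-1)$. For example, suppose that one of $N\ge5$ particles, chosen at
random, is flipped with probability $p\le1/2$. The parity has entropy
$h(p)\ge2p$, which suffices, and the yield is exactly
$1-[h(p)+p\log N]/(N-1)$.

We finally consider the situation of most practical interest, in which the
$N\ge3$ particles of $\ket{\phi^+}$ travel through independent channels, each
within $O(\epsilon)$ of the identity. The channels need not be Pauli channels or
be equal. Let $p_j^x,p_j^y,p_j^z$ be the diagonal elements of the process matrix
of channel $j$ in the Pauli basis. Up to $O(\epsilon^2)$, we have
$p_-=\sum_jp_j^z$, and the only nonzero patterns are flips of a single particle,
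with weights $w_j=p_j^x+p_j^y$.

Any $N-1$ of these patterns are linearly independent, so a proper subspace
contains no more of them than its dimension. The maximum defining $\kappa'$ is
therefore attained by a single pattern or by the whole space. Both come from
partitions, and Eq.~(\ref{eq:opt}) reads
\begin{equation}
D=1-\left[\sum_jp_j^z+\max\left\{\max_jw_j,\ \frac1{N-1}\sum_jw_j\right\}\right]
\log\frac1\epsilon+O(\epsilon).
\end{equation}
For identical depolarising channels with error probability $\epsilon$, the
optimal loss is $\frac{N(N+1)}{3(N-1)}\,\epsilon\log(1/\epsilon)+O(\epsilon)$.
For amplitude damping with decay probability $\gamma$, we have $w_j=\gamma/2$ and
$p_j^z=O(\gamma^2)$, and the optimal loss is
$\frac N{2(N-1)}\,\gamma\log(1/\gamma)+O(\gamma)$.

We have shown that the efficiency of multi-particle purification at high fidelity
follows a simple rule. Locating a pure phase error costs one GHZ state per bit of
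information. Locating flips costs only $1/(N-1)$ as much when they are spread
evenly over the parties, and the two costs add. Direct protocols attain this
limit for Werner-type states, for independent channels, and for all weak noise on
up to four particles.

Two questions remain open. We have not determined the term of order $\epsilon$.
Also, for five or more particles, correlated flips without symmetry can have
$\kappa<\kappa'$. An example is given by equal weights on the flips of the pairs
$\{1,2\}$, $\{3,4\}$, $\{1,3\}$ and $\{2,4\}$ out of five particles, for which
$\kappa'=4\kappa/3$. There the LOCC yield is fixed only within the interval
(\ref{eq:main}). Since separable operations attain $\kappa$, closing this interval
requires either a better protocol or a bound which distinguishes LOCC from
separable operations.

\end{document}
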